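\documentclass{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\Def}{\operatorname{Def}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\HT}{\mathbf{HT}}
\newcommand{\VT}{\mathbf{VT}}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A conforming finite element method for the surface Stokes equation with exact Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kernel of the surface Stokes operator consists of the Killing fields, and its dimension can jump under arbitrarily small changes of the surface. For every closed oriented surface and every order $k$ we construct a finite element method that is tangential, $H^1$-conforming, inf-sup stable and exactly divergence free, and whose velocity space contains every Killing field. No information about these fields is supplied. Instead, three shape functions per vertex are obtained from the Jacobi equation. The interpolation error is bounded by the deformation tensor alone, so the discrete kernel is exact on every mesh. Eigenvalues, however small, are approximated with relative error $O(h^{2k})$, and the solution operator with relative error $O(h^k)$ in energy and $O(h^{k+1})$ in $L_2$. The constants are uniform over compact analytic families of surfaces, such as ellipsoids, across all changes of symmetry. For general smooth families they lose an arbitrarily small power of the spectral gap. For the Navier--Stokes equations the method reaches the exact limiting state and converges at the optimal rate uniformly in time.
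\end{abstract}

\begin{AM} 65N12, 65N15, 65N25, 65N30, 65M60 \end{AM}

\section{Introduction}
Let $\gamma$ be a smooth, closed, connected, oriented surface. The surface Stokes problem \cite{JOR18} asks for a tangential velocity $u$ and a pressure $p$ with
\begin{equation}\label{strong}
-2\dv\Def u+\nabla p=f,\qquad \dv u=0\qquad\text{on }\gamma ,
\end{equation}
where $\Def u$ is the symmetric part of the covariant derivative. The velocity lies in the space $\HT^1(\gamma)$ of tangential $H^1$ fields. It is determined only up to the space $\K$ of Killing fields, which are the solutions of $\Def v=0$.

Bonito, Demlow, and Licht \cite{BDL20} singled out two obstacles to discretizing \eqref{strong}. The first is to find suitable finite element subspaces of $\HT^1(\gamma)$. The second is the instability of $\K$. Its dimension is three on a sphere, one on a spheroid and zero on a triaxial ellipsoid, and near a symmetric surface the smallest positive Stokes eigenvalue $\lambda_+$ can be arbitrarily small. A method that moves eigenvalues by $O(h^2)$ cannot separate such an eigenvalue from zero. As they point out, this is unlike the Hodge Laplacian, whose kernel is reproduced with the right dimension on every mesh \cite{AFW10}. Their remedy is a filter that becomes optimal below a mesh size depending on $\lambda_+$. Their computations show that the error can stagnate over many refinements on a spheroid of axis ratio $1.1$. Later analyses usually avoid the issue by adding a mass term; see the discussion in \cite{DK26}.

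We show that one choice of shape functions removes both obstacles. For each $k\ge1$ we construct a velocity space $X_h\subset\HT^1(\gamma)$ with a local basis, paired with discontinuous pressures of degree $k-1$. The pair is inf-sup stable, needs no penalty, and produces pointwise divergence-free velocities. Its central property (Theorem~\ref{t:interp}) is that every smooth divergence-free $v$ has a divergence-free interpolant with
\begin{equation}\label{i:interp}
\|v-I_hv\|_{L_2}+h\|v-I_hv\|_{H^1}\lesssim h^{k+1}\|\Def v\|_{H^{m}},\qquad m:=\max\{k,3\}.
\end{equation}
Only $\Def v$ appears on the right, and the constant does not depend on $\lambda_+$. In particular $\K\subset X_h$, and the discrete kernel is exactly $\K$. The construction is the same for all surfaces and never tests for symmetry.

Let $U$ be the discrete velocity, and let $\lambda_j$ and $\Lambda_j$ be the exact and discrete eigenvalues. From \eqref{i:interp} we derive
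\begin{align}
0\le\Lambda_j-\lambda_j&\lesssim L^2h^{2k}\,\lambda_j,\label{i:eig}\\
\|\Def(u-U)\|_{L_2}&\lesssim Lh^k\,\lambda_+^{-1/2}\|f\|_{H^{k-1}},\label{i:en}\\
\|u-U\|_{L_2}&\lesssim L^2h^{k+1}\,\lambda_+^{-1}\|f\|_{H^{k-1}}.\label{i:l2}
\end{align}
The powers of $\lambda_+$ are the norms of the exact solution operator, so all three are bounds on relative errors. The number $L$ measures the smoothness of the deformation tensors of the lowest eigenfunctions. We prove that $L\lesssim1$ on every compact analytic family of surfaces, and that $L\le C_\eta\lambda_+^{-\eta}$ for every $\eta>0$ on any bounded smooth family. Thus on the spheroids of \cite{BDL20} one fixed mesh gives a prescribed relative accuracy, however close the axis ratio is to one.

Two further results concern inexact data and long times. If the metric and the shape functions are known to accuracy $\delta$, then $\sqrt{\Lambda_j}$ acquires an additional error $O(\delta)$, independent of $h$. For the unforced Navier--Stokes equations, the method conserves the Killing component, tends to the exact final state, and has error $O(h^{k+1})$ uniformly for $0\le t<\infty$.

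The construction rests on a simple fact. Along any unit speed geodesic, the stream function of a Killing field solves $\psi'''+G\psi'=0$, where $G$ is the Gauss curvature. On any surface we can solve this equation along the geodesics leaving a vertex. The solutions take the place of $y_1$, $y_2$ and $|y|^2/2$ in a local polynomial space, and the local spaces are joined by a partition of unity.

Existing methods for \eqref{strong} typically relax either tangentiality \cite{OQRY18} or continuity. The second group includes penalized $H(\dv)$ methods \cite{BDL20,LLS20,DK26,BLBW26} and the penalty-free nonconforming methods of \cite{DN24,DN25,KNP26,HXZ26}. Killing fields are computed from eigenvalue problems in \cite{BBSG10,BST19,OS26}. The eigenvalue estimates in \cite{BDL20,Re22} are absolute rather than relative. Spaces containing the affine fields of $\R^3$ reproduce those Killing fields that are ambient rotations, but they are not tangential or divergence free. We know of no earlier method with the property \eqref{i:interp} or with the bounds \eqref{i:eig}--\eqref{i:l2}.

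Several ingredients are classical. Transport of Killing data along curves is due to Kostant \cite{Ko55} and Geroch \cite{Ge69}. It is used in relativity to find and to generalize symmetries \cite{DKSS03,Ha08}. Jacobi fields also occur as test functions for geodesic finite elements \cite{Sa16}. The gluing is the partition of unity method \cite{MB96}, which has been applied on surfaces \cite{MC17} and to local stream functions \cite{DFW21}. Our edge functions are Whitney forms \cite{Wh57} built on a smooth partition of unity.

As in the analysis of \cite{BDL20}, the method is posed on $\gamma$ itself and integrals are taken to be exact. Our perturbation result allows Lipschitz approximations of the metric, but not polyhedral ones. We report no computations.

Section~\ref{s:prelim} fixes the setting, and Section~\ref{s:local} constructs the local spaces. Section~\ref{s:fem} defines the method and proves the interpolation, stability and energy estimates. Section~\ref{s:l2} treats the $L_2$ error. Section~\ref{s:killing} covers eigenvalues, inexact geometry and long-time behavior. The bounds for $L$ are proved in the appendix.

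\section{Preliminaries}\label{s:prelim}

\subsection{Families of surfaces}
Fix a closed, connected, oriented smooth two-manifold $M$, and write $\gamma=(M,g)$. Surfaces in $\R^3$ are included through their induced metrics. A set $\G$ of smooth metrics on $M$ is called \emph{bounded} if it is uniformly positive definite and bounded in $C^r$ for every $r$. It is called \emph{analytic} if $\G=\{g_s:s\in\Sigma\}$, where $\Sigma\subset\R^d$ is compact and $s\mapsto g_s$ is real analytic near $\Sigma$ with values in $C^r$ for every $r$. Analytic families are bounded. The ellipsoids with semi-axes in a compact subset of $(0,\infty)^3$ form an analytic family.

Throughout, $g$ belongs to a bounded family $\G$, the order $k\ge1$ is fixed, and $m=\max\{k,3\}$. The constants hidden in $\lesssim$ and $\simeq$ depend only on $\G$, $k$, the mesh constants of Section~\ref{ss:mesh}, and the Sobolev indices involved. Dependence on an index $j$ is written $\lesssim_j$. On a bounded family the injectivity radius is bounded below. The derivatives of the exponential maps, and the constants in the Sobolev and Poincar\'e inequalities and in local elliptic estimates, are bounded above.

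\subsection{Differential operators and function spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L_2(\gamma)$, and $\|\cdot\|_r$ for the norm of $H^r(\gamma)$. Let $\HT^r$ be the space of tangential $H^r$ fields, and let $\VT=\{v\in\HT^1:\dv v=0\}$. Set
\[
a(v,w)=2(\Def v,\Def w),\qquad |v|_a=a(v,v)^{1/2}.
\]
The Bochner identity $|v|_a^2=\|\nabla v\|^2+\|\dv v\|^2-(Gv,v)$ gives
\begin{equation}\label{korn}
\|v\|_1\lesssim|v|_a+\|v\|,\qquad v\in\HT^1 .
\end{equation}
Killing fields are smooth and divergence free, and $\dim\K\le3$.

Let $J$ be rotation by a right angle, and put $\np=J\nabla$. On a disc, every divergence-free field has the form $v=\np\psi$. Write $S\psi=\nabla^2\psi-\frac12(\Delta\psi)g$ for the trace-free Hessian. Since $J$ is parallel and skew, and $JS\psi$ is symmetric,
\begin{equation}\label{defS}
\Def\np\psi=J\,S\psi .
\end{equation}

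\subsection{The surface Stokes system}
For $f\perp\K$, the weak solution of \eqref{strong} is the pair $u\in\VT\cap\K^\perp$, $p\in L_2(\gamma)$ with $\int_\gamma p=0$ such that
\begin{equation}\label{weak}
a(u,v)-(p,\dv v)=(f,v),\qquad v\in\HT^1 .
\end{equation}
Let $A$ be the self-adjoint operator defined by $a$ on the $L_2$ closure of $\VT$, and let $\Pi$ be the $L_2$ projection onto that closure. Then $Au=\Pi f$. The Bochner identity shows that $Av=\Delta_Hv-2\Pi(Gv)$, with $\Delta_H$ the nonnegative Hodge Laplacian. The projection $\Pi$ is uniformly bounded on each $H^r$. Hence \eqref{korn}, elliptic regularity for $\Delta_H$, and induction give
\begin{equation}\label{reg}
\|v\|_r\simeq\|(1+A)^{r/2}v\|,\qquad \dv v=0,\quad r=0,1,2,\dots
\end{equation}

Let $0\le\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$. By the min-max principle $\lambda_j\lesssim_j1$, and so $\lambda_+\le\lambda_4\lesssim1$. No lower bound for $\lambda_+$ is assumed.

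Let $E\supset\K$ be the span of the eigenfunctions with eigenvalue at most $1$, and let $P_E$ be the $L_2$ projection onto it. From \eqref{reg},
\begin{equation}\label{lowhigh}
\begin{gathered}
\|v\|_r\lesssim\|v\|,\qquad \|Av\|_r\lesssim\|Av\|\le|v|_a\qquad(v\in E),\\
\|v-P_Ev\|_{r+2}\lesssim\|Av\|_r\qquad(v\in\VT\cap\HT^{r+2}).
\end{gathered}
\end{equation}
The first bound and Rellich's theorem give $\dim E\lesssim1$. We define $L=L(\gamma)$ as the smallest number $L\ge1$ such that
\begin{equation}\label{defL}
\|\Def v\|_m\le L\|\Def v\|,\qquad v\in E .
\end{equation}
It is finite because $E$ is finite dimensional. The next result is proved in Section~\ref{s:app}.

\begin{proposition}\label{p:L}
For every $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, $k$ and $\G$, such that $L\le C_\eta\lambda_+^{-\eta}$. If $\G$ is analytic, then $L\lesssim1$.
\end{proposition}

\section{Local spaces}\label{s:local}
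Let $z\in\gamma$, and let $B=B_z$ be the geodesic disc about $z$ of radius $c_1h$. Here $c_1$ is fixed in Section~\ref{ss:mesh}, and $h\le1$ is so small that $c_1h$ is less than half the injectivity radius. We identify $B$ with a Euclidean disc through normal coordinates $y$, write $D$ for derivatives in $y$, and set
\[
\tn{w}_z=\sum_{i=0}^2h^i\|D^iw\|_{L_2(B)} .
\]

\subsection{Jacobi functions}
For $y\in B$ and $(c,\xi,\mu)\in\R\times\R^2\times\R$, solve on $0\le t\le1$ the linear system
\begin{equation}\label{ode}
\alpha'=|y|^2\beta,\qquad\beta'=-G(ty)\,\alpha,\qquad\alpha(0)=\xi\cdot y,\quad\beta(0)=\mu ,
\end{equation}
and put $n_{c,\xi,\mu}(y)=c+\int_0^1\alpha\,dt$. The system depends smoothly on $y$. Therefore $n_{c,\xi,\mu}-c$ is smooth, each of its derivatives is $\lesssim|\xi|+|\mu|$, and
\[
n_{c,\xi,\mu}(y)=c+\xi\cdot y+\tfrac12\mu|y|^2+O(|y|^3).
\]
These functions form a four-dimensional space $\mathcal N_z$, and
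\[
N\psi:=n_{\psi(z),\,\nabla\psi(z),\,\Delta\psi(z)/2}
\]
defines a projection onto $\mathcal N_z$.

In polar coordinates $(r,\vartheta)$, the space $\mathcal N_z$ is spanned by $1$ and the three \emph{Jacobi functions}
\begin{equation}\label{jac}
\cos\vartheta\int_0^rY_0,\qquad\sin\vartheta\int_0^rY_0,\qquad\int_0^rY_1 .
\end{equation}
Here $Y_0$ and $Y_1$ solve $Y''+GY=0$ along the ray, with initial data $(Y,Y')=(1,0)$ and $(0,1)$. On the unit sphere the Jacobi functions are $\sin r\cos\vartheta$, $\sin r\sin\vartheta$ and $1-\cos r$.

\begin{lemma}\label{l:rep}
There are smooth functions $\omega_1,\omega_2$ on $[0,1]\times B$, with each derivative $\lesssim1$ and with $\omega_1(t,0)=1-t$, such that the operator
\[
\mathcal RS(y)=\int_0^1\Big[\omega_1(t,y)\,S_{ty}(y,y)+|y|^2\omega_2(t,y)\,(\dv S)_{ty}(y)\Big]dt
\]
on symmetric tensor fields satisfies
\begin{equation}\label{rep}
\psi-N\psi=\mathcal R(S\psi),\qquad\psi\in C^3(\overline B).
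\end{equation}
Moreover, for $S\in H^3(B)$,
\begin{equation}\label{Rbound}
\tn{\mathcal RS}_z\lesssim h^2\sum_{i=0}^3h^i\|D^iS\|_{L_2(B)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $S=S\psi$ and $\mu=\frac12\Delta\psi$, so that $\nabla^2\psi=\mu g+S$. The Ricci identity $\dv\nabla^2\psi=\nabla\Delta\psi+G\nabla\psi$ becomes $\nabla\mu=\dv S-G\nabla\psi$. The curve $t\mapsto ty$ is a geodesic of speed $|y|$. Hence $\alpha(t)=\frac d{dt}\psi(ty)$ and $\beta(t)=\mu(ty)$ satisfy
\[
\alpha'=|y|^2\beta+S_{ty}(y,y),\qquad\beta'=-G(ty)\alpha+(\dv S)_{ty}(y),
\]
with the same initial values as in the definition of $N\psi$. Since $\psi(y)=\psi(z)+\int_0^1\alpha\,dt$, Duhamel's formula gives \eqref{rep}. The factor $|y|^2$ in the second term arises because $\beta$ enters the equation for $\alpha$ with this factor. At $y=0$ a unit impulse in $\alpha$ at time $t$ contributes $1-t$ to the integral, which gives $\omega_1(t,0)$.

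To prove \eqref{Rbound}, differentiate under the integral sign. Each derivative falling on $S(ty)$ or $(\dv S)(ty)$ produces a factor $t$. Thus for $j\le2$,
\[
h^j|D^j\mathcal RS(y)|\lesssim h^2\Big(\|S\|_{L_\infty(B)}+h\|DS\|_{L_\infty(B)}+\sum_{i=2}^3h^i\int_0^1t\,|D^iS|(ty)\,dt\Big).
\]
Take $L_2(B)$ norms. The first two terms are controlled by the scaled embedding $H^2(B)\subset L_\infty(B)$. For the others use $\|t\,w(t\,\cdot)\|_{L_2(B)}\le\|w\|_{L_2(B)}$, with Lebesgue measure in $y$.
\end{proof}

\subsection{Local approximation}
Let $x_z$ be a chart on $B$ such that each derivative of $x_z$ and of its inverse is $\lesssim1$. Normal coordinates will do, as will projection onto the tangent plane of an embedded surface. Let $\mathbb P_j$ denote the polynomials of degree at most $j$ in $x_z$. The local space is
\begin{equation}\label{Yz}
\mathcal Y_z=\mathcal N_z\oplus\{q\in\mathbb P_{k+1}:Nq=0\}.
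\end{equation}
It has the same dimension as $\mathbb P_{k+1}$.

For smooth $w$, let $T_zw$ be the sum of $Nw$ and the Taylor polynomial in $\mathbb P_{k+1}$ of $w-Nw$ at $z$. Then $T_zw$ is the unique member of $\mathcal Y_z$ with the same $(k+1)$-jet at $z$ as $w$. The operator $T_z$ reproduces constants, and $|B|\simeq h^2$. Taylor's theorem therefore yields
\begin{equation}\label{taylor}
\tn{w-T_zw}_z\lesssim h^{k+3}\|Dw\|_{C^{k+1}(B)} .
\end{equation}

\begin{lemma}\label{l:local}
{\rm(a)} If $\psi\in H^{s+2}(B)$ with $1\le s\le k$, there is $\pi\in\mathcal Y_z$ with
\[
\tn{\psi-\pi}_z\lesssim h^{s+2}\|\nabla\psi\|_{H^{s+1}(B)} .
\]
{\rm(b)} If $\psi\in H^{m+2}(B)$, there is $\pi\in\mathcal Y_z$ with $N\pi=N\psi$ such that $\psi-\pi$ is a linear function of $S\psi$ and
\[
\tn{\psi-\pi}_z\lesssim h^{k+2}\|S\psi\|_{H^m(B)} .
\]
\end{lemma}

\begin{proof}
We use averaged Taylor polynomials in $y$ and the Bramble--Hilbert lemma \cite[Chapter~4]{BS08}.

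(a) Let $w$ be the averaged Taylor polynomial of $\psi$ of degree $s+1$. Then $\tn{\psi-w}_z\lesssim h^{s+2}|\psi|_{H^{s+2}(B)}$. An inverse inequality gives $\|Dw\|_{C^{k+1}(B)}\lesssim h^{-1}\|\nabla\psi\|_{H^{s+1}(B)}$. Take $\pi=T_zw$ and apply \eqref{taylor}.

(b) Since $m\ge3$, we have $\psi\in C^3(\overline B)$. Expand $S=S\psi$ in a smooth frame of trace-free symmetric tensors with bounded derivatives. Replace its two coefficients by their averaged Taylor polynomials of degree $k-1$, and call the result $\bar S$. Then
\begin{equation}\label{Sbar}
\sum_{i=0}^3h^i\|D^i(S-\bar S)\|_{L_2(B)}\lesssim h^k\|S\|_{H^m(B)},\qquad
\|\bar S\|_{C^{k+3}(B)}\lesssim h^{-1}\|S\|_{H^k(B)} .
\end{equation}
In the first sum, the terms with $i\le k$ are bounded by the Bramble--Hilbert lemma, and those with $i>k$ by $h^i\le h^k$ and stability.

The function $w=\mathcal R\bar S$ is smooth, with $\|w\|_{C^{k+2}(B)}\lesssim\|\bar S\|_{C^{k+3}(B)}$ and
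\[
w(y)=\tfrac12\bar S_0(y,y)+O(|y|^3).
\]
The tensor $\bar S_0$ is trace free, so $Nw=0$. Set $\pi=N\psi+T_zw$. Then $N\pi=N\psi$, and \eqref{rep} gives
\[
\psi-\pi=\mathcal R(S-\bar S)+(w-T_zw).
\]
The estimate follows from \eqref{Rbound}, \eqref{taylor} and \eqref{Sbar}.
\end{proof}

\section{Finite Element Approximations}\label{s:fem}

\subsection{Mesh and partition of unity}\label{ss:mesh}
Let $\T$ be a simplicial triangulation of $\gamma$ by curved triangles. We assume that each $T\in\T$ is the image of an equilateral triangle of side $h$ under a diffeomorphism which, like its inverse, has a uniformly bounded Lipschitz constant. We also assume that the resulting barycentric coordinates combine into continuous hat functions $\zeta_z$. The lifted quasi-uniform meshes of \cite{BDL20} are of this kind.

Choose $c_1$ so that, for every vertex $z$, the disc $B_z$ contains all triangles at $z$. These discs have bounded overlap. We assume $h\le h_0$, where $h_0$ is chosen so that Section~\ref{s:local} applies. It does not depend on $\lambda_+$.

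Mollify the indicator function of $\{\zeta_z\ge\frac14\}$ on the scale of a small fixed multiple of $h$. This gives a smooth function with values in $[0,1]$ that equals $1$ where $\zeta_z\ge\frac3{10}$ and $0$ where $\zeta_z\le\frac15$. The sum of these functions over all vertices is at least $1$. Dividing by it, we obtain smooth $\phi_z\ge0$ with
\begin{equation}\label{pu}
\sum_z\phi_z=1,\qquad\operatorname{supp}\phi_z\subset\{\zeta_z\ge\tfrac15\},\qquad|\nabla^i\phi_z|\lesssim h^{-i}\quad(i\le2).
\end{equation}
In particular, $\phi_z=1$ near $z$.

For an edge $e$ oriented from $z$ to $z'$, and for a triangle $T$, put
\[
W_e=\phi_z\np\phi_{z'}-\phi_{z'}\np\phi_z,\qquad b_T=\prod_{z\in T}\phi_z .
\]
The field $W_e$ is supported in the two triangles at $e$ and vanishes near the other edges. It satisfies $\|W_e\|+h\|W_e\|_1\lesssim1$. The function $b_T$ is supported inside $T$ and equals $\frac1{27}$ on a disc of radius $\simeq h$.

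Let $F_e(v)$ be the flux of $v$ through $e$, with the sign fixed by $F_e(\np\psi)=\psi(z')-\psi(z)$. Near $e$ we have $W_e=\np\phi_{z'}$, so $F_{e'}(W_e)=\delta_{ee'}$. For constants $c_z$, the identity $\sum_z\phi_z=1$ gives
\begin{equation}\label{whitney}
\np\sum_{z\in T}c_z\phi_z=\sum_{e=[z,z']\subset T}(c_{z'}-c_z)W_e\qquad\text{on }T .
\end{equation}

\subsection{Finite element space}
For each $T$, let $\mathbb P(T)$ be the restriction to $T$ of $\mathbb P_{k-1}$ in the chart of one of its vertices. Let $Q_h=\{q:q|_T\in\mathbb P(T)\text{ for all }T\}$. The velocity space $X_h$ consists of the fields
\begin{equation}\label{Xh}
V=\sum_z\np(\phi_z\pi_z)+\sum_ec_eW_e+\sum_Tb_T\nabla q_T ,
\end{equation}
where $\pi_z\in\mathcal Y_z$ with $\pi_z(z)=0$, $c_e\in\R$, and $q_T\in\mathbb P(T)$. These are smooth tangential fields on $\gamma$. On each triangle they depend only on the metric within distance $O(h)$. We set $Z_h=X_h\cap\VT$.

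\begin{lemma}\label{l:dof}
A field $V\in X_h$ is uniquely determined by its $k$-jets at the vertices, its fluxes $F_e(V)$, and the moments $\int_TV\cdot\nabla q$ for $q\in\mathbb P(T)$. If $(\dv V,q)=0$ for all $q\in Q_h$, then $\dv V=0$.
\end{lemma}

\begin{proof}
Near $z$ we have $V=\np\pi_z$, so the jet at $z$ determines $\pi_z$. Each $\phi_z\pi_z$ vanishes at all vertices, so $F_e(V)=c_e$. The moments then determine $\nabla q_T$.

Number the vertices of $T$ as $1,2,3$. Since $\phi_1+\phi_2+\phi_3=1$ on $T$, the three cyclically oriented edge functions have the same divergence $\varrho_T=2\nabla\phi_1\cdot\np\phi_2$ on $T$. The divergence theorem gives $\int_T\varrho_T=\pm1$. Therefore $\dv V=c\varrho_T+\dv(b_T\nabla q_T)$ on $T$ for some number $c$. Testing with $1$ gives $c=0$. Testing next with $q_T$ gives $\int_Tb_T|\nabla q_T|^2=0$.
\end{proof}

For $k=1$ there are five velocity unknowns per vertex and one per edge, and the pressure is piecewise constant.

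\subsection{The interpolant}

\begin{theorem}\label{t:interp}
There is a linear map $I_h:\VT\cap\HT^{m+1}\to Z_h$ with
\begin{equation}\label{interp}
\|v-I_hv\|+h\|v-I_hv\|_1\lesssim h^{k+1}\|\Def v\|_m .
\end{equation}
Consequently $\K\subset Z_h$, and $\{V\in X_h:a(V,V)=0\}=\K$. In addition, for $1\le s\le k$ and $v\in\VT\cap\HT^{s+1}$,
\begin{equation}\label{interpstd}
\inf_{V\in Z_h}\|v-V\|_1\lesssim h^s\|v\|_{s+1}.
\end{equation}
\end{theorem}

\begin{proof}
Write $v=\np\psi_z$ on $B_z$. Given any $\pi_z\in\mathcal Y_z$, define
\begin{equation}\label{glue}
V=v-\np\sum_z\phi_z(\psi_z-\pi_z).
\end{equation}
This field is divergence free. We claim that it belongs to $X_h$.

Let $\psi_T$ be a stream function of $v$ on $T$. For each vertex $z$ of $T$, the difference $\psi_T-\psi_z$ is constant on $T$. Hence on $T$,
\[
V=\sum_{z\in T}\np\big(\phi_z(\pi_z-\pi_z(z))\big)+\np\sum_{z\in T}c_z\phi_z,\qquad c_z=\psi_T(z)+(\pi_z-\psi_z)(z).
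\]
For $e=[z,z']$ we have
\[
c_{z'}-c_z=F_e(v)+(\pi_{z'}-\psi_{z'})(z')-(\pi_z-\psi_z)(z),
\]
which is the same for both triangles at $e$. The claim now follows from \eqref{whitney}. No global stream function is used, so the genus of $\gamma$ plays no role.

By \eqref{pu} and bounded overlap,
\begin{equation}\label{glueerr}
\|v-V\|+h\|v-V\|_1\lesssim h^{-1}\Big(\sum_z\tn{\psi_z-\pi_z}_z^2\Big)^{1/2}.
\end{equation}
Choosing $\pi_z$ by Lemma~\ref{l:local}(a) gives \eqref{interpstd}. Choosing it by Lemma~\ref{l:local}(b) defines $I_hv$, and \eqref{interp} follows from \eqref{defS}. For $v\in\K$ the right side of \eqref{interp} vanishes, so $v=I_hv\in Z_h$. Conversely, $X_h\subset\HT^1$, so every $V\in X_h$ with $a(V,V)=0$ is a Killing field.
\end{proof}

\begin{corollary}\label{c:best}
For $1\le s\le k$ and $v\in\VT\cap\HT^{s+1}$,
\begin{equation}\label{best}
\inf_{V\in Z_h}\|v-V\|_1\lesssim Lh^k|v|_a+h^s\|Av\|_{s-1}.
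\end{equation}
\end{corollary}

\begin{proof}
Apply \eqref{interp} and \eqref{defL} to $P_Ev$, noting that $|P_Ev|_a\le|v|_a$. Apply \eqref{interpstd} and \eqref{lowhigh} to $v-P_Ev$.
\end{proof}

\subsection{Stability and energy error bounds}

\begin{lemma}\label{l:infsup}
For every $q\in Q_h$ with mean zero,
\[
\|q\|\lesssim\sup_{0\ne V\in X_h}\frac{(q,\dv V)}{\|V\|_1}.
\]
\end{lemma}

\begin{proof}
The field $v=\nabla\Delta^{-1}q$ satisfies $\dv v=q$ and $\|v\|_1\lesssim\|q\|$. It suffices to find $V\in X_h$ with $\|V\|_1\lesssim\|v\|_1$ and $\dv(v-V)\perp Q_h$.

For each vertex $z$, let $\ell_z$ be the linear function of $y$ that vanishes at $z$ and for which $\np\ell_z(z)$ is the mean over $B_z$ of the components of $v$. Put $\pi_z=T_z\ell_z$. The Poincar\'e inequality and \eqref{taylor} give
\begin{equation}\label{clement}
\|v-\np\pi_z\|_{L_2(B_z)}+h\|v-\np\pi_z\|_{H^1(B_z)}\lesssim h\|v\|_{H^1(B_z)} .
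\end{equation}
Set $V_1=\sum_z\np(\phi_z\pi_z)+\sum_eF_e(v)W_e$.

Fix $T$ and a vertex $z_0$ of $T$. Write $w=\np\pi_{z_0}$ and $\kappa_T=\sum_{z\in T}\|v\|_{H^1(B_z)}$. By \eqref{whitney}, on $T$ we have
\[
V_1-w=\sum_{z\in T}\np(\phi_zd_z)+\sum_{e\subset T}F_e(v-w)W_e,\qquad d_z=\pi_z-\pi_{z_0}+\pi_{z_0}(z).
\]
Estimate \eqref{clement} gives $\|\nabla d_z\|_{L_2(T)}+h\|\nabla^2d_z\|_{L_2(T)}\lesssim h\kappa_T$. Since $d_z(z)=0$, the scaled embeddings $H^1\subset L_4$ and $W^1_4\subset C^0$ yield $\|d_z\|_{L_2(T)}\lesssim h^2\kappa_T$. A scaled trace inequality gives $|F_e(v-w)|\lesssim h\kappa_T$. Together these show that $\|V_1\|_{H^1(T)}\lesssim\kappa_T$, and so $\|V_1\|_1\lesssim\|v\|_1$.

The fields $v$ and $V_1$ have the same fluxes, so $\dv(v-V_1)$ has mean zero on each $T$. We can therefore solve for $q_T\in\mathbb P(T)$ in
\[
\int_Tb_T\nabla q_T\cdot\nabla q'=-\int_Tq'\dv(v-V_1),\qquad q'\in\mathbb P(T).
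\]
Take $q'=q_T$, and use the Poincar\'e inequality and equivalence of norms for polynomials. This gives
\[
\|b_T\nabla q_T\|_1\lesssim h^{-1}\|\nabla q_T\|_{L_2(T)}\lesssim\|\dv(v-V_1)\|_{L_2(T)} .
\]
The field $V=V_1+\sum_Tb_T\nabla q_T$ has the required properties.
\end{proof}

The method seeks $(U,P)\in X_h\times Q_h$ with $U\perp\K$ and $\int_\gamma P=0$ such that
\begin{equation}\label{fem}
a(U,V)-(P,\dv V)=(f,V),\qquad(\dv U,q)=0
\end{equation}
for all $(V,q)\in X_h\times Q_h$. The space $\K$ is not an input, since by Theorem~\ref{t:interp} it is the null space of the stiffness matrix. The same null space can be used to remove the Killing component from a force that is not orthogonal to $\K$.

\begin{theorem}\label{t:energy}
Let $f\in\HT^{k-1}$ with $f\perp\K$. Problem \eqref{fem} has a unique solution, $\dv U=0$, and
\begin{align}
|u-U|_a&\lesssim h^k\big(L|u|_a+\|\Pi f\|_{k-1}\big),\label{en}\\
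|u-U|_a+\|p-P\|&\lesssim Lh^k\lambda_+^{-1/2}\|f\|_{k-1}.\label{enp}
\end{align}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:dof}, the second equation in \eqref{fem} says that $U\in Z_h$. The form $a$ is positive definite on $Z_h\cap\K^\perp$, and both sides of the first equation vanish for $V\in\K$. Together with Lemma~\ref{l:infsup}, this gives existence and uniqueness.

Since $a(u-U,V)=0$ for all $V\in Z_h$, estimate \eqref{en} follows from \eqref{best}. For $q\in Q_h$ with mean zero and $V\in X_h$,
\[
(P-q,\dv V)=(p-q,\dv V)-a(u-U,V).
\]
Lemma~\ref{l:infsup} and the Bramble--Hilbert lemma then give $\|p-P\|\lesssim|u-U|_a+h^k\|p\|_k$. By \eqref{strong}, \eqref{lowhigh} and \eqref{defL},
\[
\|p\|_k\lesssim\|f\|_{k-1}+\|\Def u\|_k\lesssim\|f\|_{k-1}+L|u|_a .
\]
Finally, $|u|_a\le\lambda_+^{-1/2}\|f\|$ and $\lambda_+\lesssim1$.
\end{proof}

\section{$L_2$ Error Estimates}\label{s:l2}
For $0\le\varepsilon\le1$ put $a_\varepsilon=a+\varepsilon(\cdot,\cdot)$. For $v\in\VT$ define $R_\varepsilon v\in Z_h$ by
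\[
a_\varepsilon(v-R_\varepsilon v,V)=0\quad\text{for all }V\in Z_h,\qquad v-R_\varepsilon v\perp\K .
\]
Because $\K\subset Z_h$, the second condition is automatic when $\varepsilon>0$, and it selects a unique solution when $\varepsilon=0$. Note that $U=R_0u$.

\begin{lemma}\label{l:ritz}
For $v\in\VT\cap\HT^{k+1}$ and $0\le\varepsilon\le1$,
\[
\|v-R_\varepsilon v\|\lesssim h^k\Big(h+\frac{Lh^k}{\sqrt{\lambda_++\varepsilon}}\Big)\big(L|v|_a+\|Av\|_{k-1}\big).
\]
\end{lemma}

\begin{proof}
Let $\rho=v-R_\varepsilon v$. By \eqref{best} with $s=k$,
\[
a_\varepsilon(\rho,\rho)^{1/2}\lesssim h^k\big(L|v|_a+\|Av\|_{k-1}\big).
\]
Since $\rho\perp\K$, there is $w\perp\K$ with $(A+\varepsilon)w=\rho$. Expansion in eigenfunctions shows that $|w|_a\le(\lambda_++\varepsilon)^{-1/2}\|\rho\|$ and $\|Aw\|\le\|\rho\|$. For every $V\in Z_h$ we have $\|\rho\|^2=a_\varepsilon(\rho,w-V)$. Apply \eqref{best} to $w$ with $s=1$.
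\end{proof}

\begin{corollary}\label{c:l2}
Under the assumptions of Theorem~\ref{t:energy},
\[
\|u-U\|\lesssim L^2h^{k+1}\lambda_+^{-1}\|f\|_{k-1}.
\]
\end{corollary}

\begin{proof}
Take $\varepsilon=0$ in Lemma~\ref{l:ritz}, and use $|u|_a\le\lambda_+^{-1/2}\|f\|$, $\lambda_+\lesssim1$ and $2k\ge k+1$.
\end{proof}

\section{Killing fields and small eigenvalues}\label{s:killing}

\subsection{Relative accuracy of eigenvalues}
Let $\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of $a$ on $Z_h$ with respect to $(\cdot,\cdot)$. By Theorem~\ref{t:interp}, $\Lambda_j=0$ if and only if $\lambda_j=0$, and the corresponding eigenspaces coincide.

\begin{theorem}\label{t:eig}
For each $j$ there is $h_j>0$, depending only on $j$, $k$, $\G$ and the mesh constants, such that for $h\le h_j$,
\[
0\le\Lambda_j-\lambda_j\lesssim_jL^2h^{2k}\lambda_j .
\]
\end{theorem}

\begin{proof}
The lower bound is the min-max principle. Let $E_j$ be the span of the first $j$ eigenfunctions. We first show that
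\begin{equation}\label{rayleigh}
|V|_a^2\le\lambda_j\|V\|^2+|v-V|_a^2,\qquad v\in E_j,\quad V\in\VT .
\end{equation}
Put $\rho=v-V$, and let $\rho_j$ be its $L_2$ projection onto $E_j$. On $E_j$ the operator $H=\lambda_j-A$ satisfies $0\le H\le\lambda_j$. We have
\[
|V|_a^2-\lambda_j\|V\|^2=-(Hv,v)+2(Hv,\rho_j)+|\rho|_a^2-\lambda_j\|\rho\|^2 .
\]
The first two terms on the right sum to at most $(H\rho_j,\rho_j)\le\lambda_j\|\rho\|^2$. This proves \eqref{rayleigh}.

For $v\in E_j$, \eqref{reg} gives $\|v\|_{m+1}\lesssim_j\|v\|$. Hence \eqref{interp} implies $\|I_hv\|\ge\frac12\|v\|$ for $h\le h_j$, and $I_hE_j$ has dimension $j$. The min-max principle and \eqref{rayleigh} yield
\begin{equation}\label{minmax}
\Lambda_j\le\lambda_j+4\max_{v\in E_j,\ \|v\|=1}|v-I_hv|_a^2 .
\end{equation}
For such $v$ we have $\|v-P_Ev\|_{m+1}\lesssim_j\|v-P_Ev\|\le|v|_a$. Combined with \eqref{defL}, this gives $\|\Def v\|_m\lesssim_jL|v|_a\le L\sqrt{\lambda_j}$. Now apply \eqref{interp}.
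\end{proof}

\subsection{Inexact geometry}
In practice the metric and the Jacobi functions are approximated. Suppose that $\np$, $a$ and $(\cdot,\cdot)$ are computed with a metric $\tilde g$. Suppose also that each of the three functions $n$ in \eqref{jac} is replaced by some $\tilde n\in W^2_\infty(B_z)$. We assume that
\begin{equation}\label{delta}
\|\tilde g-g\|_{W^1_\infty}\le\delta,\qquad\sum_{i=0}^2h^{i-2}\|D^i(\tilde n-n)\|_{L_\infty(B_z)}\le\delta .
\end{equation}
Let $\tilde\Lambda_j$ be the eigenvalues on the divergence-free span of the resulting vertex and edge functions.

\begin{theorem}\label{t:inexact}
For each $j$, if $h$ and $\delta$ are below thresholds depending only on $j$, $k$, $\G$ and the mesh constants, then
\[
\Big|\sqrt{\tilde\Lambda_j}-\sqrt{\lambda_j}\Big|\lesssim_jL^2h^{2k}\sqrt{\lambda_j}+\delta .
\]
\end{theorem}

\begin{proof}
First suppose that $\tilde g=g$. The perturbed space is still contained in $\VT$, so $\tilde\Lambda_j\ge\lambda_j$. For $v\in E_j$ define $\tilde I_hv$ by \eqref{glue}, replacing each Jacobi function in $\pi_z$ by its approximation. Since $N\pi_z=N\psi_z$, the coefficients of these functions are $\lesssim\|v\|_{C^1}\lesssim_j\|v\|$. There are $O(h^{-2})$ vertices, so \eqref{delta} and the argument for \eqref{glueerr} give $\|\tilde I_hv-I_hv\|_1\lesssim_j\delta\|v\|$.

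The proof of \eqref{minmax} applies to $\tilde I_h$. It shows that $\tilde\Lambda_j\lesssim_j1$ and
\[
\tilde\Lambda_j-\lambda_j\lesssim_jL^2h^{2k}\lambda_j+\delta^2 .
\]
Taking square roots proves the claim in this case.

Now let $\tilde g$ be general. Passing from $g$ to $\tilde g$ multiplies $\np\psi$, and hence the whole discrete divergence-free space, by $\sigma=(\det g/\det\tilde g)^{1/2}$. We have $\|\sigma-1\|_{W^1_\infty}\lesssim\delta$. The $L_2$ norm of $\sigma V$ for $\tilde g$ is therefore $(1+O(\delta))\|V\|$, and its energy seminorm for $\tilde g$ is $|V|_a+O(\delta)\|V\|_1$. By \eqref{korn}, the square root $r$ of the Rayleigh quotient changes by $O(\delta(1+r))$. The min-max principle completes the proof.
\end{proof}

Killing fields thus produce eigenvalues of size $O(\delta^2)$ on any admissible mesh. Reducing $\delta$ is local work and adds no unknowns. For example, replacing the Jacobi functions by Taylor polynomials of degree $l\ge2$ gives $\delta=O(h^{l-1})$ in the second condition of \eqref{delta}, and $l$ can be chosen independently of $k$. Some dependence on $\delta$ is unavoidable, because inexact data do not distinguish a sphere from a sufficiently close ellipsoid.

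\subsection{Long-time behavior}
Consider first the equation $u_t+Au=0$ with $u(0)=u_0$. Its discretization seeks $U(t)\in Z_h$ with $(U_t,V)+a(U,V)=0$ for all $V\in Z_h$, where $U(0)$ is the $L_2$ projection of $u_0$ onto $Z_h$.

\begin{theorem}\label{t:time}
If $u_0\in\VT\cap\HT^{k+3}$, then
\[
\sup_{t\ge0}\|u(t)-U(t)\|\lesssim L^2h^{k+1}\|u_0\|_{k+3}.
\]
\end{theorem}

\begin{proof}
Fix $\varepsilon\in[0,1]$, and put $\rho=u-R_\varepsilon u$ and $\theta=U-R_\varepsilon u$. Then $\|\theta(0)\|\le\|\rho(0)\|$, and
\[
(\theta_t,V)+a(\theta,V)=(\rho_t-\varepsilon\rho,V),\qquad V\in Z_h .
\]
Testing with $\theta$ gives
\begin{equation}\label{parab}
\sup_{t\ge0}\|u-U\|\le2\|\rho(0)\|+2\int_0^\infty\big(\|\rho_t\|+\varepsilon\|\rho\|\big)\,dt .
\end{equation}
The problem is linear and $\dim E\lesssim1$, so it suffices to treat three cases, each with its own $\varepsilon$.

If $u_0\in\K$, then $U=u=u_0$.

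If $u_0$ is a normalized eigenfunction with eigenvalue $\lambda\in(0,1]$, take $\varepsilon=\lambda$. Then $\rho(t)=e^{-\lambda t}\rho(0)$, so the right side of \eqref{parab} equals $6\|\rho(0)\|$. By Lemma~\ref{l:ritz} and \eqref{lowhigh},
\[
\|\rho(0)\|\lesssim h^k\big(h+Lh^k\lambda^{-1/2}\big)L\lambda^{1/2}\lesssim L^2h^{k+1}.
\]

If $u_0\perp E$, take $\varepsilon=1$. By \eqref{reg}, $\|u(t)\|_{k+1}+\|u_t(t)\|_{k+1}\lesssim e^{-t}\|u_0\|_{k+3}$. Lemma~\ref{l:ritz} again bounds the right side of \eqref{parab} as claimed.
\end{proof}

The inclusion $\K\subset Z_h$ is necessary for such an estimate. If a subspace $Z\subset\VT$ of finite dimension does not contain $\K$, there is a nonzero Killing field $u_0$ orthogonal to $\K\cap Z$. The exact solution is then stationary, while the Galerkin solution in $Z$ decays to zero.

We turn to the unforced Navier--Stokes equations with viscosity $\nu>0$. Put $b(w,v,v')=(\nabla_wv,v')$. The exact solution satisfies
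\begin{equation}\label{ns}
(u_t,v)+b(u,u,v)+\nu a(u,v)=0,\qquad v\in\VT .
\end{equation}
Let $U(t)\in Z_h$ satisfy the same identity for $v\in Z_h$, with $U(0)$ as before. Let $u_\infty$ be the $L_2$ projection of $u_0$ onto $\K$. The solution $u$ converges exponentially to $u_\infty$ \cite{SW22}. The regularity assumed below expresses this decay in higher norms.

\begin{theorem}\label{t:ns}
The discrete solution exists for all $t\ge0$. Its projection onto $\K$ is always $u_\infty$, and
\begin{equation}\label{decay}
\|U(t)-u_\infty\|\le e^{-\nu\lambda_+t}\|u_0-u_\infty\| .
\end{equation}
If $u-u_\infty\in H^1(0,\infty;\HT^{k+1})$, then
\[
\sup_{t\ge0}\|u(t)-U(t)\|\le Ch^{k+1},
\]
where $C$ depends on $\gamma$, $\nu$, $u$, $k$ and the mesh constants, but not on $h$.
\end{theorem}

\begin{proof}
For $v,w\in\VT$ we have $b(w,v,v)=0$ and
\begin{equation}\label{bdef}
b(v,v,w)=-(v\otimes v,\Def w),\qquad b(v,w,v)=(v\otimes v,\Def w).
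\end{equation}
Testing with Killing fields, which is allowed by Theorem~\ref{t:interp}, shows that $U-u_\infty\perp\K$ for all $t$. Likewise $u-u_\infty\perp\K$. Testing with $U$ gives
\[
\tfrac12\tfrac d{dt}\|U-u_\infty\|^2=-\nu|U-u_\infty|_a^2\le-\nu\lambda_+\|U-u_\infty\|^2 .
\]
This proves global existence and \eqref{decay}.

In the rest of the proof, constants may depend on $\gamma$, $\nu$ and $u$. Put $w=R_0u$, $\rho=u-w$ and $\theta=U-w$. Both $\rho$ and $\theta$ are orthogonal to $\K$, so $\|\theta\|_1\lesssim|\theta|_a$ and $\|\rho\|_1\lesssim|\rho|_a\le|u|_a\lesssim1$. Since $R_0u_\infty=u_\infty$, Lemma~\ref{l:ritz} gives
\begin{equation}\label{rho}
\|\rho\|\lesssim h^{k+1}\|u-u_\infty\|_{k+1},\qquad\|\rho_t\|\lesssim h^{k+1}\|u_t\|_{k+1}.
\end{equation}
We have $b(U,U,\theta)=b(w,w,\theta)+b(\theta,w,\theta)$. Subtracting the two equations and using \eqref{bdef}, we obtain
\[
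\tfrac12\tfrac d{dt}\|\theta\|^2+\nu|\theta|_a^2=(\rho_t,\theta)-(u\otimes u-w\otimes w,\Def\theta)-(\theta\otimes\theta,\Def w).
\]
The velocity $u$ is uniformly bounded, and $\|v\|_{L_4}^2\lesssim\|v\|\|v\|_1$. Hence $\|u\otimes u-w\otimes w\|\lesssim\|\rho\|$. Since also $|w|_a\le|u|_a$, the right side is
\[
\lesssim\big(\|\rho_t\|+\|\rho\|+|u|_a\|\theta\|\big)|\theta|_a .
\]
Young's inequality now gives
\[
\tfrac d{dt}\|\theta\|^2\lesssim|u|_a^2\|\theta\|^2+\|\rho_t\|^2+\|\rho\|^2 .
\]
The energy identity yields $\int_0^\infty|u|_a^2\,dt\le\|u_0\|^2/(2\nu)$, and $\|\theta(0)\|\le\|\rho(0)\|$. Gronwall's lemma on $(0,\infty)$ and \eqref{rho} finish the proof.
\end{proof}

\section{Appendix: Bounds for $L$}\label{s:app}
We prove Proposition~\ref{p:L}.

\begin{proof}
\noindent\boxed{1} It suffices to check \eqref{defL} for $v\in E\cap\K^\perp$. For such $v$ and any $r>m$, \eqref{lowhigh} gives
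\[
\|\Def v\|_r\lesssim\|v\|\le\lambda_+^{-1/2}|v|_a .
\]
Interpolation between $L_2$ and $H^r$ yields $\|\Def v\|_m\le C_r\lambda_+^{-m/(2r)}\|\Def v\|$. As $r$ is arbitrary and $\lambda_+\lesssim1$, the first claim follows.

\noindent\boxed{2} Let $\G$ be analytic. By compactness of $\Sigma$, it is enough to bound $L$ for $s$ near a given $s_0\in\Sigma$. We use the norms and the integral of $g_{s_0}$, and mark the operators of $g_s$ by a subscript. Let $\K_0$ be the Killing space of $g_{s_0}$, and let $P_0$ be the $L_2$ projection onto it. Define $\mathcal B_s:\HT^{m+1}\times H^m\to\HT^{m-1}\times H^m$ by
\[
\mathcal B_s(v,q)=\Big(-2\dv_s\Def_sv+\nabla_sq+P_0v,\ \ \dv_sv+\int_Mq\Big).
\]
The operator $A_{s_0}+P_0$ is positive definite. By the Helmholtz decomposition and \eqref{reg}, $\mathcal B_{s_0}$ is therefore an isomorphism. The coefficients of $\mathcal B_s$ are polynomials in $g_s$, $g_s^{-1}$ and derivatives of $g_s$. Hence $\mathcal B_s^{-1}$ exists and is analytic in $s$ near $s_0$.

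For $\xi\in\K_0$, let $v(s,\xi)$ be the velocity component of $\mathcal B_s^{-1}(\xi,0)$, and put $\Phi(s,\xi)=\Def_sv(s,\xi)$. The map $\Phi$ takes values in $H^m$, is analytic near $(s_0,0)$, and is linear in $\xi$.

\noindent\boxed{3} We claim that for $s$ near $s_0$ and all $\xi\in\K_0$,
\begin{equation}\label{noether}
\|\Phi(s,\xi)\|_m\le C\|\Phi(s,\xi)\| .
\end{equation}
The argument is a variant of Cartan's theorem on division with bounds \cite[Chapter~II]{GR65}.

For $\tau\in H^{-m}$ let $f_\tau=\langle\tau,\Phi\rangle$, a real analytic function of $(s,\xi)$. The ring of germs of such functions at $(s_0,0)$ is local and Noetherian. The ideal $\mathcal I$ generated by the $f_\tau$ with $\tau\in L_2$ therefore has finitely many generators $f_{\tau_1},\dots,f_{\tau_N}$ with $\tau_i\in L_2$.

By Krull's intersection theorem, $\mathcal I=\bigcap_n(\mathcal I+\mathfrak m^n)$, where $\mathfrak m$ is the maximal ideal. Membership in $\mathcal I+\mathfrak m^n$ is a linear condition on finitely many Taylor coefficients. Those of $f_\tau$ depend continuously on $\tau\in H^{-m}$, and $L_2$ is dense in $H^{-m}$. Thus $f_\tau\in\mathcal I$ for every $\tau\in H^{-m}$.

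It follows that $H^{-m}$ is the union, over all large $n$, of the sets
\[
\mathcal C_n=\Big\{\tau:\ |f_\tau|\le n\sum_{i=1}^N|f_{\tau_i}|\ \text{ on the ball of radius $1/n$ about }(s_0,0)\Big\}.
\]
These sets are closed, convex and symmetric. By Baire's theorem, one of them contains a ball about the origin. Taking the supremum over that ball, we find
\[
\|\Phi\|_m\le C\sum_{i=1}^N|f_{\tau_i}|\le C'\|\Phi\|\qquad\text{near }(s_0,0).
\]
Linearity in $\xi$ gives \eqref{noether}.

\noindent\boxed{4} Let $v$ belong to the space $E$ of the metric $g_s$. There is $q\in H^m$ with $\int_Mq=0$ and $-2\dv_s\Def_sv+\nabla_sq=A_sv$. This means that $\mathcal B_s(v,q)=(A_sv+P_0v,0)$. Hence $v=v_1+v(s,P_0v)$, where $v_1$ is the velocity component of $\mathcal B_s^{-1}(A_sv,0)$. By \eqref{lowhigh},
\[
\|v_1\|_{m+1}\le C\|A_sv\|_{m-1}\le C\|\Def_sv\| .
\]
Using \eqref{noether} and $\Phi(s,P_0v)=\Def_sv-\Def_sv_1$, we conclude that
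\[
\|\Def_sv\|_m\le C\|v_1\|_{m+1}+C\|\Phi(s,P_0v)\|\le C\|\Def_sv\| .
\]
This is the required bound for $L$ near $s_0$.
\end{proof}

\end{document}
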